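\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
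\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Markovian Random Words and Gaussian Matrices of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longest weakly increasing subsequence of a Markov random word has for its limit a last-passage functional of correlated Brownian motions. Houdr\'e and Kidonakis proved that isotropy of the covariance characterizes a conditional largest-eigenvalue representation of this functional, by matrices of the size of the alphabet with independent Gaussian off-diagonal entries. We remove every assumption on the entries. We show that the assumption on the size cannot be removed: explicit non-isotropic chains on three and four letters are represented by larger Gaussian matrices. Such conditional representations exist for only countably many covariances, up to scale, and for no non-isotropic cyclic chain with nondegenerate covariance. Next, we remove the conditioning. For three letters, a uniform stationary distribution and a nondegenerate covariance, we compute the limiting law and prove that it is that of the largest eigenvalue of a $3\times3$ Gaussian Hermitian matrix if and only if the covariance is isotropic. The correlations attained by traceless Gaussian matrices of any size are exactly $-\cos(\pi/m)$, $m\ge3$. Finally, on every alphabet with at least three letters, almost every doubly stochastic chain has no Gaussian representation of any size.
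\end{abstract}

\maketitle

\section{Introduction and Main Results}

Consider a word generated by an irreducible aperiodic Markov chain on $1<\dots<M$ with uniform stationary distribution. By \cite{HL}, the length of its longest weakly increasing subsequence, centered and scaled, converges in law to
\[
F_\Sigma=\max_{0=t_0\le\dots\le t_M=1}\sum_{i=1}^M\bigl(B_i(t_i)-B_i(t_{i-1})\bigr),
\]
where $B$ is a Brownian motion whose covariance matrix $\Sigma$ is the asymptotic covariance of the letter counts. For iid letters, $F_\Sigma$ is distributed as a multiple of the largest eigenvalue of the traceless GUE \cite{Bar,GTW,BGH}. Kuperberg \cite{Kup} conjectured the same for cyclic chains. In general one asks whether \emph{some} Gaussian matrix takes the place of the GUE.

The closest work on this question is by Houdr\'e and Kidonakis \cite{HK}. Let $Q=I-\frac1M\one\one^T$, and call $\Sigma$ \emph{isotropic} if $Q\Sigma Q=cQ$ for some $c\ge0$. With $\beta(t)=B(t)-tB(1)$, let
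\[
F_\Sigma(d)=\max_{0=t_0\le\dots\le t_M=1}\sum_{i=1}^M\bigl[d_i(t_i-t_{i-1})+\beta_i(t_i)-\beta_i(t_{i-1})\bigr]
\]
be the functional conditioned on $B(1)=d$. Their rigidity theorem \cite[Theorem 4.6]{HK} assumes that $Q\Sigma Q$ is positive definite on $\one^\perp$, and that $H$ has zero diagonal and independent circular Gaussian off-diagonal entries. It shows that $F_\Sigma(d)\eqd\lmax(\diag(d)+H)$ for all $d$ only if $\Sigma$ is isotropic. Without conditioning, they exclude $4\times4$ Gaussian matrices for one four-letter chain. For three letters, they exclude $3\times3$ Gaussian matrices when $-1<\rho<-1/2$ \cite[Theorem 5.3]{HK}. Here $X_j=B_j-B_{j+1}$, and $\rho$ is the correlation of $X_1(1)$ and $X_2(1)$.

These results suggest that isotropy is always necessary. We examine the roles of the three restrictions involved: the entries, the size and the conditioning. Below, a \emph{Gaussian matrix} is a centered jointly Gaussian Hermitian matrix, with arbitrary dependence among its entries. An \emph{unconditional representation} is a Gaussian matrix $H$ with $F_\Sigma\eqd\lmax(H)$. A \emph{conditional representation of size $n$} consists of deterministic Hermitian matrices $A_1,\dots,A_M$ and a random Hermitian matrix $H$, all $n\times n$, such that
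\begin{equation}\label{eq:cond}
F_\Sigma(d)\eqd\lmax(d_1A_1+\dots+d_MA_M+H)\qquad\text{for every }d\in\RR^M .
\end{equation}
It is called Gaussian if $H$ is a Gaussian matrix. In that case, substituting an independent copy of $B(1)$ for $d$ gives an unconditional representation.

The answers are geometric. Write $B_i=\langle\sigma_i,W\rangle$, with $W$ a standard Brownian motion, and let $\ell_{ij}=|\sigma_i-\sigma_j|$. The law of $F_\Sigma(d)$ depends on $\Sigma$ only through these distances, and isotropy means that they are all equal. We call $\Sigma$ \emph{nondegenerate} if $Q\Sigma Q$ is positive definite on $\one^\perp$, that is, if the $\sigma_i$ are affinely independent. A uniform stationary distribution gives $\Sigma\one=0$, and $\cS_M$ denotes the set of nondegenerate $\Sigma$ with $\Sigma\one=0$. An ordered triangle has \emph{type} $(a,k,b)$ if its successive angles are
\[
\frac{a\pi}m,\quad\frac{k\pi}m,\quad\frac{b\pi}m,\qquad a,k,b\in\NN=\{1,2,\dots\},\quad m=a+k+b,\quad\gcd(k,m)=1 .
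\]
For three letters, $\rho=-\cos\theta$, where $\theta$ is the angle at $\sigma_2$. By time reversal, reversing the order of the letters, and of the $d_i$, does not change the laws of $F_\Sigma$ and $F_\Sigma(d)$.

Our first result is that \emph{isotropy is not necessary}. Every triangle of type $(1,1,m-2)$ has a Gaussian conditional representation of size $m$ (Theorem~\ref{thm:dihedral}), and a non-regular tetrahedron has one of size $10$ (Theorem~\ref{thm:four}). The cases $m=4,5,6$ and the tetrahedron arise from explicit doubly stochastic chains. For these three-letter chains \cite{HK} excludes size $3$, so that obstruction disappears in a larger size.

Second, we strengthen the rigidity theorem for every $M$ (Theorem~\ref{thm:cond}). A conditional representation of size $M$ exists if and only if $\Sigma$ is isotropic, with no assumption on the law of $H$ or on $\Sigma$. For nondegenerate $\Sigma$, a Gaussian conditional representation of any size forces every triangle $\sigma_i\sigma_j\sigma_l$, $i<j<l$, to have a type $(a,1,b)$. In particular, isotropy is then necessary in all sizes for cyclic chains.

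Third, we remove the conditioning. For $\Sigma\in\cS_3$, Theorem~\ref{thm:law} computes the law of $F_\Sigma$. This is the three-letter case of the main open problem listed in \cite{HK}. From it we deduce that \emph{a $3\times3$ unconditional representation exists if and only if $\Sigma$ is isotropic} (Theorem~\ref{thm:three}). We also show that only countably many shapes of triangles have an unconditional representation of any size, and that the values of $\rho$ attained by traceless ones are exactly $-\cos(\pi/m)$, $m\ge3$. For every $M\ge3$, almost every chain has no unconditional representation of any size (Theorem~\ref{thm:generic}). We do not obtain the unconditional characterization for $M\ge4$; the remaining cases are listed in Remark~\ref{rem:final}.

From \cite{HK} we take the ideas of sending coordinates of $d$ to $-\infty$ and of comparing small-deviation probabilities. Our matrix models rest on Pitman's theorem and the reflection principle; the functional in Theorem~\ref{thm:dihedral} appears in the dihedral Pitman transforms of \cite{BBO}. The computation of the law uses the kernel method for reflected Brownian motion in a wedge, as in \cite{FR,BEFHR}, and a function introduced in wedge diffraction by Malyuzhinets \cite{Mal}. The condition that an outer angle be a multiple of $\theta$ is the one found by Dieker and Moriarty \cite{DM} for sum-of-exponential stationary densities.

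The plan of the paper is as follows. Section~2 constructs the non-isotropic matrix models. Section~3 computes the law of the three-letter functional and of its stationary analogue. Section~4 proves the conditional rigidity results, and Section~5 the unconditional ones. A final remark collects what is left open.

\section{Gaussian Matrix Models Beyond Isotropy}

This section gives the positive results. In both constructions we condition on the eigenvalues of $2\times2$ blocks, compute the conditional law of $F_\Sigma$ by reflection, and recognize a Schur complement. We write $N(0,v)_\CC$ for the circular complex Gaussian law with second absolute moment $v$. Three standard facts are used.

First, let $U$ be a standard Brownian motion and $\cR(t)=2\max_{s\le t}U(s)-U(t)$. Then $\cR$ is a three-dimensional Bessel process and, given $(\cR(t))_{t\le1}$, the variable $U(1)$ is uniform on $[-\cR(1),\cR(1)]$ \cite{Pit,RP}. Hence
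\begin{equation}\label{eq:pitman}
(U(1),\cR(1))\eqd\bigl(U(1),\sqrt{U(1)^2+|h|^2}\bigr),\qquad h\sim N(0,2)_\CC\text{ independent of }U,
\end{equation}
and given this pair, $\cR$ is a Bessel bridge.

Second, let $\kappa_1,\dots,\kappa_n>0$ be distinct, and let $E_1,E_2,\dots$ be independent standard exponential variables. A function $1+\sum_{j=1}^nb_je^{-\kappa_jx}$ which is $O(x^n)$ at $0$ is the distribution function of $\sum_jE_j/\kappa_j$ on $x\ge0$. Indeed, the latter has these properties, and they determine the $b_j$ through a Vandermonde system.

Third, if $\Sigma$ is nondegenerate and $\sum_iA_i=I$, it suffices to prove \eqref{eq:cond} for almost every $d$ under the law of $B(1)$. This is because both sides are Lipschitz in $d$ and increase by $c$ when $c\one$ is added to $d$.

\begin{thm}\label{thm:dihedral}
Let $M=3$, $m\ge3$, $\theta=\pi/m$, $\ell_{13}=\ell_{23}=1$ and $\ell_{12}=2\cos\theta$. For $1\le j<m$, let $\tau_j=\tan\theta\cot j\theta$, and take independent variables
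\[
h\sim N(0,2\cos^2\theta)_\CC,\qquad z_j\sim N\Bigl(0,\frac{\sin^2\theta}{2\sin^2j\theta}\Bigr)_\CC .
\]
Let $\cM(d)$ be the $m\times m$ Hermitian matrix with
\[
\cM_{jj}=\frac{d_1+d_2}2+\tau_j\frac{d_1-d_2}2,\qquad\cM_{jm}=z_j\qquad(1\le j<m),
\]
with $\cM_{mm}=d_3$, with $\cM_{j,m-j}=\tau_jh$ for $1\le j<m/2$, and with all other entries above the diagonal equal to zero. Then $F_\Sigma(d)\eqd\lmax(\cM(d))$ for every $d\in\RR^3$. If $\Sigma\one=0$, there is also a traceless unconditional representation of size $2m-3$.
\end{thm}

\begin{proof}
For the first assertion we may take $B=(V\sin\theta+U\cos\theta,\ V\sin\theta-U\cos\theta,\ 0)$, where $U,V$ are independent standard Brownian motions. Then
\[
F_\Sigma=\max_{t\le1}\bigl(\cR(t)\cos\theta+V(t)\sin\theta\bigr).
\]
Condition on $U(1)$, on $\cR(1)=r$ and on $V(1)=v$, and let $\mu_j=(v+r\cot j\theta)\sin\theta$. Since $F_\Sigma\ge\max(0,\mu_1)$, we fix $x>\max(0,\mu_1)$.

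The path $x/\sin\theta-V+i\cR$ is a planar Brownian bridge conditioned to stay in the upper half-plane. It runs from $\zeta_0=x/\sin\theta$ to $\zeta=|\zeta|e^{i\phi}$, where $0<\phi<\theta$. The event $F_\Sigma\le x$ is that it stays in the wedge $0\le\arg\le\theta$. By the reflection principle, the heat kernel of this wedge from $\zeta_0+i\epsilon$ to $\zeta$ is a Gaussian factor times
\[
\sum_{j=0}^{m-1}e^{\zeta_0|\zeta|\cos(\phi-2j\theta)}\sinh\bigl(\epsilon|\zeta|\sin(\phi-2j\theta)\bigr),
\]
and the term $j=0$ gives the kernel of the half-plane. Letting $\epsilon\downarrow0$, the conditional probability of $F_\Sigma\le x$ is
\[
\sum_{j=0}^{m-1}\frac{\sin(\phi-2j\theta)}{\sin\phi}\,e^{-\kappa_j\zeta_0},\qquad\kappa_j=|\zeta|\bigl(\cos\phi-\cos(\phi-2j\theta)\bigr).
\]
The numbers $\kappa_1,\dots,\kappa_{m-1}$ are positive and distinct, and $\kappa_j=2(x-\mu_j)\sin^2(j\theta)/\sin\theta$. For $l\le m-2$, the function $\sin u\cos^lu$ is a sine polynomial of degree less than $m$, so its sum over the points $u=\phi-2j\theta$ vanishes. Hence, for fixed $\zeta$, the last sum is $O(\zeta_0^{m-1})$. It therefore equals
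\begin{equation}\label{eq:arrow}
\PP\Bigl(\sum_{j=1}^{m-1}\frac{E_j}{\kappa_j}\le\zeta_0\Bigr)=\PP\Bigl(\sum_{j=1}^{m-1}\frac{|z_j|^2}{x-\mu_j}\le x\Bigr).
\end{equation}

Now take $d=B(1)$ in $\cM(d)$, and define $r\ge0$ by $r^2=U(1)^2+|h|^2/\cos^2\theta$, in agreement with \eqref{eq:pitman}. The block with indices $j,m-j$ has eigenvalues $\mu_j,\mu_{m-j}$, and the law of $(z_j,z_{m-j})$ is unitarily invariant. Diagonalizing these blocks and taking a Schur complement shows that \eqref{eq:arrow} is also the conditional probability that $\lmax(\cM(d))\le x$. Since $\lmax(\cM(d))\ge\max(0,\mu_1)$, the first assertion follows.

If $d_1+d_2+d_3=0$, then $\Tr\cM(d)=-(m-3)d_3/2$ and $d_3/2\le\max_id_i\le\lmax(\cM(d))$. So appending $m-3$ diagonal entries equal to $d_3/2$ cancels the trace and keeps the largest eigenvalue.
\end{proof}

For $m=3$ this is the GUE. The case $m=4$ can be combined with a Wishart perturbation to treat four letters.

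\begin{thm}\label{thm:four}
Let $M=4$, $\ell_{12}=2$, and $\ell_{ij}=\sqrt2$ for the other pairs. Take independent variables $h\sim N(0,2)_\CC$, $h'\sim N(0,1)_\CC$, $z\sim N(0,\frac14)_\CC$, a vector $v\in\CC^2$ with iid $N(0,\frac12)_\CC$ entries, and a $2\times2$ matrix $\Xi$ with iid $N(0,1)_\CC$ entries. Let $w_1,w_2$ be the columns of $\Xi/\sqrt2$, and set
\[
H_1=\begin{pmatrix}d_1&h\\\bar h&d_2\end{pmatrix},\quad
H_2=\begin{pmatrix}d_3&h'\\\bar h'&d_4\end{pmatrix},\quad
\cM(d)=\begin{pmatrix}
\frac{d_1+d_2}2&v^*&\bar z&0&0&0\\
v&H_2&0&\Xi^*&0&0\\
z&0&\frac{d_3+d_4}2&0&w_1^*&w_2^*\\
0&\Xi&0&H_1&0&0\\
0&0&w_1&0&H_1&0\\
0&0&w_2&0&0&H_1
\end{pmatrix}.
\]
Then $F_\Sigma(d)\eqd\lmax(\cM(d))$ for every $d\in\RR^4$.
\end{thm}

\begin{proof}
Take $B=(U,-U,W_1,W_2)$, with $U,W_1,W_2$ independent and standard. Apply Pitman's theorem to $U$ and to the time reversal of $(W_2-W_1)/\sqrt2$. This gives $F_\Sigma=\max_t(\cR(t)+\Lambda_1(1-t))$, where $\Lambda_1\ge\Lambda_2$ are two Brownian motions conditioned not to collide, independent of $\cR$. By \eqref{eq:pitman}, jointly with $d=B(1)$, the pairs $\pm\cR(1)$ and $\Lambda(1)$ are distributed as the spectra of $H_1$ and $H_2$.

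Condition on $d$ and on these spectra. Write $r=\cR(1)$ and $y_i=x-\Lambda_i(1)$. We may assume that $x>r$ and $0<y_1<y_2$, as both $F_\Sigma$ and $\lmax(\cM(d))$ dominate $r$ and $\Lambda_1(1)$. For functions $f_0,f_1$ on $\RR_+$, extended by zero, let
\[
D[f_0,f_1](y)=\frac{f_0(y_1)f_1(y_2)-f_1(y_1)f_0(y_2)}{y_2-y_1}.
\]

The event $F_\Sigma<x$ is that the three paths $\cR(t)$, $x-\Lambda_1(1-t)$, $x-\Lambda_2(1-t)$ stay ordered. By the Karlin--McGregor formula \cite{KM} on the half-line, its conditional probability is the limit of
\[
\frac{\det[2\sinh a_ib_j]_{0\le i,j\le2}}{2\sinh(a_0b_0)\det[e^{a_ib_j}]_{1\le i,j\le2}}
\qquad\text{as }a\to(0,y_1,y_2),\ b\to(r,x,x).
\]
Eliminating the row and column of index $0$ shows that this limit is $e^{-x(y_1+y_2)}D[f,\partial_xf](y)$, where $f(u)=2\sinh xu-(2x/r)\sinh ru$. Comparing Laplace transforms gives
\[
f=(x^2-r^2)\;e^{ru}*e^{-ru}*2\sinh xu,
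\]
with convolution on $\RR_+$. Set $k_b(u)=be^{-bu}$, $\phi_0(u)=1-e^{-2xu}$ and $\phi_1(u)=u(1+e^{-2xu})$. The conditional probability is then
\begin{equation}\label{eq:km}
D[k_{x-r}*k_{x+r}*\phi_0,\ k_{x-r}*k_{x+r}*\phi_1](y).
\end{equation}

On the matrix side, let $Y=x-H_2-\Xi^*(x-H_1)^{-1}\Xi$, with eigenvalues $\eta_1<\eta_2$. Taking Schur complements, $\lmax(\cM(d))<x$ if and only if $Y$ is positive definite and $v^*Y^{-1}v+2|z|^2/\Tr Y<x$. The left side of this inequality is a sum of independent exponential variables with rates $2\eta_1$, $2\eta_2$ and $2(\eta_1+\eta_2)$. So, for positive definite $Y$, the probability given $Y$ is
\[
1-e^{-2x(\eta_1+\eta_2)}+\frac{\eta_1+\eta_2}{\eta_2-\eta_1}\bigl(e^{-2x\eta_2}-e^{-2x\eta_1}\bigr)=D[\phi_0,\phi_1](\eta).
\]
Both it and $D[\phi_0,\phi_1](\eta)$ vanish for other $Y$.

In law, $Y$ is obtained from $x-H_2$ by subtracting independent matrices $\xi\xi^*/b$, for $b=x-r$ and $b=x+r$, with $\xi$ standard Gaussian in $\CC^2$. One such subtraction moves the eigenvalues from $y$ to $y'$, where
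\[
y_1'+y_2'=y_1+y_2-t_1-t_2,\qquad y_1'y_2'=y_1y_2-t_1y_2-t_2y_1,\qquad t_i=E_i/b .
\]
Thus $y'$ has the classical interlacing density
\[
b^2\,\frac{y_2'-y_1'}{y_2-y_1}\,e^{-b(y_1+y_2-y_1'-y_2')},\qquad y_1'<y_1<y_2'<y_2 .
\]
Integrating row by row gives $\EE\,D[f_0,f_1](y')=D[k_b*f_0,k_b*f_1](y)$. Two applications of this identity yield \eqref{eq:km}.
\end{proof}

These covariances occur for Markov words.

\begin{example}
For an irreducible aperiodic doubly stochastic matrix $\mathsf P$, one has
\begin{equation}\label{eq:cov}
M\Sigma=(I-\mathsf P)^{-1}+(I-\mathsf P^T)^{-1}-I\qquad\text{on }\one^\perp;
\end{equation}
see the proof of \cite[Theorem 4.7]{HK}. For $m\in\{4,5,6\}$ and $\alpha=\cos(2\pi/m)$, consider
\[
\frac14\begin{pmatrix}1+2\alpha&1-2\alpha&2\\1-2\alpha&1+2\alpha&2\\2&2&0\end{pmatrix}
\qquad\text{and}\qquad
\frac16\begin{pmatrix}2&0&2&2\\0&2&2&2\\2&2&1&1\\2&2&1&1\end{pmatrix}.
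\]
The first matrix has eigenvalues $\alpha$ and $-1/2$ on $(1,-1,0)$ and $(1,1,-2)$. Hence $\ell_{13}=\ell_{23}$ and $\ell_{12}/\ell_{13}=2\cos(\pi/m)$. The second has eigenvalues $1/3$, $0$, $-1/3$ on $(1,-1,0,0)$, $(0,0,1,-1)$, $(1,1,-1,-1)$. Hence $\ell_{12}^2=1$ and the other $\ell_{ij}^2$ equal $1/2$. Up to scale, Theorems~\ref{thm:dihedral} and~\ref{thm:four} apply to these non-isotropic chains.
\end{example}

\section{The Law of the Three-Letter Functional}

We now derive the two exact formulas on which the rigidity results rest. Throughout this section $\Sigma\in\cS_3$, so the $\sigma_i$ form a triangle in $\RR^2$ with centroid $0$. Let $\theta_i$ be its angle at $\sigma_i$, and put
\[
\theta=\theta_2,\qquad\nu=\pi/\theta .
\]
Let $c_i$ be the reciprocal of the altitude from $\sigma_i$; it is proportional to $\sin\theta_i$. Write $e(z)=(\cos z,\sin z)$. Choose coordinates in which the inward unit normals to the sides opposite $\sigma_1,\sigma_2,\sigma_3$ are $n_1=e(\theta)$, $n_2=e(-\theta_1)$, $n_3=e(\pi)$. For $\xi\in\CC^3$, barycentric coordinates give
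\begin{equation}\label{eq:bary}
p=\sum_i\xi_i\sigma_i\quad\Longleftrightarrow\quad\xi_i=\tfrac13(\xi_1+\xi_2+\xi_3)+c_i\,n_i\cdot p\quad(i=1,2,3),
\end{equation}
where the dot product is bilinear.

For $|\delta|<\pi$ and $|\Re z|<\pi+\theta-|\delta|$, define
\[
G_\delta(z)=\exp\int_0^\infty K_\delta(t)\,\frac{1-\cosh zt}t\,dt,\qquad K_\delta(t)=\frac{\sinh\delta t}{\sinh\pi t\,\sinh\theta t}.
\]
This function is even, holomorphic and free of zeros. It is built from double sine, or Malyuzhinets, functions, and we record the properties that we need.

\begin{lemma}\label{lem:G}
{\rm(i)} For $|\Re z|<\pi-|\delta|$, one has $G_\delta(z+\theta)/G_\delta(z-\theta)=\cos\frac{\delta+z}2\big/\cos\frac{\delta-z}2$.

{\rm(ii)} As $\Im z\to+\infty$, uniformly in closed substrips, there is an asymptotic expansion
\[
\log G_\delta(z)\sim-\frac{i\delta z}{2\theta}+\alpha_0+\sum_{s\in\NN\cup\nu\NN}(\alpha_s+\beta_sz)e^{isz}.
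\]
Here $\beta_s\ne0$ if and only if $s\in\NN\cap\nu\NN$ and $\sin s\delta\ne0$. If $\nu\notin\NN$ and $\sin\nu\delta\ne0$, then $\alpha_\nu\ne0$. If $\nu$ is rational, the series converges to $\log G_\delta(z)$ for $\Im z>0$.

{\rm(iii)} If $\delta=(b+1)\theta$ with $b\in\NN$, then $G_\delta(z)$ is a constant multiple of $\prod_{j=0}^b\cos\frac{z+(b-2j)\theta}2$.
\end{lemma}

\begin{proof}
Both (i) and (iii) follow from
\[
\int_0^\infty\frac{1-\cosh ut}{t\sinh\pi t}\,dt=\log\cos\frac u2,\qquad|\Re u|<\pi .
\]
For (ii), write $(\log G_\delta)'(z)=-\frac12\,\mathrm{p.v.}\!\int_\RR K_\delta(t)e^{zt}\,dt$, and move the contour up to a line $\Im t=s_0$ that is free of poles. This gives
\[
(\log G_\delta)'(z)=-\frac{i\delta}{2\theta}-\pi i\sum_{0<s<s_0}\Res_{t=is}K_\delta(t)e^{zt}+O(e^{-s_0\Im z}).
\]
The denominator of $K_\delta$ has a double zero at $is$ for $s\in\NN\cap\nu\NN$, and a simple zero for the other $s\in\NN\cup\nu\NN$. The numerator there is $i\sin s\delta$. Integrating in $z$ gives the expansion and the claims on its coefficients. If $\nu$ is rational, the denominator is periodic, so the error bound is uniform along an arithmetic progression of values $s_0$.
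\end{proof}

Let $T$ be an exponential variable of mean $2$, independent of $B$, and set
\[
\cL(\lambda)=\EE\,e^{-\lambda\sqrt T\,F_\Sigma}.
\]
Since $F_\Sigma\ge\max_iB_i(1)>0$ almost surely, $\cL$ is bounded and holomorphic on $\Re\lambda>0$. It determines the law of $F_\Sigma$, because the Mellin transform of $\sqrt T$ has no zeros. The next theorem computes it.

\begin{thm}\label{thm:law}
Let $\lambda>3\max_ic_i$, and define $a_i>0$ by $\cosh a_i=\lambda/(3c_i)$. Let $z_1=\theta+ia_1$ and
\[
\xi_3(z)=-c_3(\cos z+\cosh a_3),\qquad\chi(z)=G_{\pi-\theta_1}(z-\theta+ia_2)\,G_{\pi-\theta_1}(z-\theta-ia_2).
\]
Then
\begin{equation}\label{eq:law}
(1-\lambda^2\Sigma_{33})\,\cL(\lambda)=1+\frac{\lambda\nu\,\chi(z_1)}{2\pi i}\int_{i\RR}\frac{\sin\nu w}{\xi_3(w)\,\chi(w)\,(\cos\nu w+\cosh\nu a_1)}\,dw .
\end{equation}
\end{thm}

\begin{proof}
Let $Z_1=B_1$ and $Z_j(t)=\max_{0\le s\le t}(Z_{j-1}(s)+B_j(t)-B_j(s))$ for $j=2,3$. Then $Z_3(t)\eqd\sqrt tF_\Sigma$. Moreover $Z_j=B_j+L_j$, where $L_j$ is continuous, nondecreasing, and increases only when $Y_{j-1}:=Z_j-Z_{j-1}\ge0$ vanishes. If $\xi_1+\xi_2+\xi_3=-\lambda$, then
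\[
\xi\cdot Z=-\tfrac\lambda3(L_2+L_3)-(\xi_1+\tfrac\lambda3)Y_1+(\xi_3+\tfrac\lambda3)Y_2 .
\]
Let $\Phi_j=\EE\int_0^\infty e^{-t/2+\xi\cdot Z}\,dL_j$. Then $\Phi_2$ is a bounded holomorphic function of $\xi_3$ alone on $\Re\xi_3<-\lambda/3$, and $\Phi_3$ is one of $\xi_1$ alone on $\Re\xi_1>-\lambda/3$. When both inequalities hold, It\^o's formula gives
\begin{equation}\label{eq:ito}
1+\tfrac12(p\cdot p-1)\,\EE\int_0^\infty e^{-t/2+\xi\cdot Z}\,dt+\xi_2\Phi_2(\xi_3)+\xi_3\Phi_3(\xi_1)=0 .
\end{equation}

Take $p=e(z)$. By \eqref{eq:bary}, $\xi_3$ is as in the statement, and
\[
\xi_1(z)=c_1(\cos(z-\theta)-\cosh a_1),\qquad\xi_2(z)=c_2(\cos(z+\theta_1)-\cosh a_2).
\]
The function $g(z)=\Phi_3(\xi_1(z))$ is bounded and holomorphic on $|\Re z-\theta|<\pi/2$. This strip meets the strip $|\Re z|<\pi/2$, and on their intersection \eqref{eq:ito} reads $g=-(1+\xi_2\Phi_2)/\xi_3$. Hence $g$ extends to a bounded holomorphic function on $-\pi/2<\Re z<\theta+\pi/2$, and
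\begin{equation}\label{eq:sym}
g(2\theta-z)=g(z),\qquad\frac{g+1/\xi_3}{\xi_2}\ \text{ is even}.
\end{equation}
Taking instead $\xi=(0,0,-\lambda)$ in \eqref{eq:ito}, and using $\xi_1(z_1)=0$, we obtain
\begin{equation}\label{eq:Lg}
(1-\lambda^2\Sigma_{33})\,\cL(\lambda)=1-\lambda g(z_1).
\end{equation}

The function $\chi$ is holomorphic and free of zeros on $|\Re z-\theta|<\theta+\theta_1$, and is symmetric about $\theta$. By Lemma~\ref{lem:G}, it grows exponentially in $|\Im z|$, and $\chi(-z)/\chi(z)=\xi_2(-z)/\xi_2(z)$. Thus $u=g/\chi$ decays exponentially, $u$ is symmetric about $\theta$, and $u+1/(\xi_3\chi)$ is even.

For $0<\Re z<\theta$, let $N(w)=\nu\sin\nu w/(\cos\nu z-\cos\nu w)$. It is odd about both $0$ and $\theta$, and its only pole in $0\le\Re w\le\theta$ is $w=z$, with residue $1$. Integrate $uN$ around this strip. The line $\Re w=\theta$ contributes zero by symmetry, so
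\[
u(z)=-\frac1{2\pi i}\int_{i\RR}uN\,dw=\frac1{2\pi i}\int_{i\RR}\frac N{\xi_3\chi}\,dw .
\]
Letting $z\to z_1$, where $\cos\nu z_1=-\cosh\nu a_1$, and using \eqref{eq:Lg} gives \eqref{eq:law}.
\end{proof}

For the conditional problem we need the stationary analogue of $F_\Sigma$. For $y=(y_2,y_3)\in(0,\infty)^2$, let
\begin{equation}\label{eq:S}
S(y)=\sup_{0\le t\le s}\bigl[X_1(s)+X_2(t)-y_2(s-t)-y_3t\bigr].
\end{equation}
This makes sense for degenerate $\Sigma$ as well, and $S(y)$ is dominated by a sum of two exponential variables. Stationary laws in a wedge are computed in general in \cite{FR}. We derive the form that we need directly.

\begin{prop}\label{prop:stat}
Let $\Sigma\in\cS_3$. Suppose that, for every $y$, $S(y)$ has the law of the square of a seminorm of a finite-dimensional standard Gaussian vector. Then $\theta_1/\theta\in\NN$.
\end{prop}

\begin{proof}
Fix $0<\psi<\min(\theta_3,\theta/2)$. Let $z_*=\pi-\theta_1-\psi>\theta$ and $d_i=\sigma_i\cdot e(z_*)$. Then
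\[
y_2:=d_1-d_2=\ell_{12}\sin z_*>0,\qquad y_3:=d_1-d_3=\ell_{13}\sin\psi>0 .
\]
Define $Z$, $Y$ and $L$ as in the previous proof, but from two-sided Brownian motions with drifts $d_i$, and with maxima over the whole past. The gaps are stationary and integrable, and $Y_1+Y_2\eqd S(y)$. If $\sum_i\xi_i=0$ and $\Re\xi_3\le0\le\Re\xi_1$, It\^o's formula on $[0,1]$ gives
\[
\bigl(\tfrac12p\cdot p+e(z_*)\cdot p\bigr)\,\EE e^{-\xi_1Y_1+\xi_3Y_2}+\xi_2\Phi_2(\xi_3)+\xi_3\Phi_3(\xi_1)=0,
\]
where now $\Phi_j=\EE\int_0^1e^{-\xi_1Y_1+\xi_3Y_2}\,dL_j$. The choice $\xi=(s,0,-s)$ gives
\begin{equation}\label{eq:phiS}
\Phi_3(s)=(y_3+s\ell_{13}^2/2)\,\EE e^{-sS(y)}.
\end{equation}

Next, take $p=e(z)-e(z_*)$, so that the first term vanishes and
\[
\xi_1=c_1(\cos(z-\theta)-\cos(z_*-\theta)),\quad\xi_2=c_2(\cos(z+\theta_1)+\cos\psi),\quad\xi_3=c_3(\cos z_*-\cos z).
\]
Let $\eta=\min(\theta,\pi/2)$. The even function $f=\Phi_2(\xi_3)/\xi_3$ is holomorphic on $|\Re z|<\eta$ and near $[0,\theta]$. For real $z$ near $\theta$ we have $g(z):=\Phi_3(\xi_1(z))=-\xi_2(z)f(z)$. Since $\xi_1'>0$ on $(0,\theta)$, this continues $\Phi_3$ analytically along $(\xi_1(0),\infty)$.

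By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II]{Wid}. Hence $\Phi_3$ converges on $\Re\xi_1>\xi_1(0)$, and $g$ is holomorphic on $|\Re z-\theta|<\eta$. As $2\eta>\theta$, it follows that $g$ extends to a bounded holomorphic function near $0\le\Re z\le\theta$. It is symmetric about $\theta$, and $g/\xi_2$ is even.

By Lemma~\ref{lem:G}(i), the function $\chi_*(z)=G_{-\theta_1}(z-\theta+\psi)G_{-\theta_1}(z-\theta-\psi)$ has the same two symmetries. So $g/\chi_*$ is an entire function of $\cos\nu z$. It is $O(e^{\theta_1|\Im z|/\theta})$ and $\theta_1/\theta<\nu$, so it is a constant, which is nonzero by \eqref{eq:phiS}.

After factoring out its kernel, the seminorm in the hypothesis is a norm $\|\cdot\|$ on some $\RR^r$. With $\omega$ uniform on the Euclidean unit sphere,
\[
\EE e^{-sS(y)}=\EE\,(1+2s\|\omega\|^2)^{-r/2}.
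\]
This is $s^{-r/2}$ times a function that is holomorphic and nonzero at infinity. Take $s=\xi_1(\theta+it)$. For large $t$, we find that $\log\chi_*(\theta+it)$ is a linear function of $t$ plus a power series in $e^{-t}$.

On the other hand, Lemma~\ref{lem:G}(ii) gives the term $2\alpha_\nu\cos(\nu\psi)e^{-\nu t}$ if $\nu\notin\NN$, and the term $2i\beta_\nu\cos(\nu\psi)te^{-\nu t}$ if $\nu\in\NN$. This term must vanish, and $\cos\nu\psi\ne0$. Therefore $\sin\nu\theta_1=0$.
\end{proof}

\section{Conditional Rigidity for Arbitrary Entries and Sizes}

We now return to a general $M\ge2$ and a general covariance matrix $\Sigma$. A conditional representation passes to three-letter subalphabets, and then to the stationary variable \eqref{eq:S}. The following lemma makes these reductions without any assumption on the structure of the matrices.

\begin{lemma}\label{lem:reduce}
Assume \eqref{eq:cond}.

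{\rm(i)} The $A_i$ are positive semidefinite and sum to $I$. The spaces $N_i=\ker(I-A_i)$ are nonzero and mutually orthogonal.

{\rm(ii)} Compressing all matrices to $\ker A_l$ gives a conditional representation for the alphabet with the letter $l$ removed.

{\rm(iii)} Let $M=3$, and assume that $H$ is Gaussian or that $n=3$. Let $C:N_1\to N_1^\perp$ be the off-diagonal block of $H$, and let $D$ be the restriction of $y_2A_2+y_3A_3$ to $N_1^\perp$. Then $S(y)\eqd\|D^{-1/2}C\|_{\rm op}^2$.
\end{lemma}

\begin{proof}
Replace $d$ by $Rd$ in \eqref{eq:cond}, divide by $R$, and let $R\to\infty$. This gives $\lmax(\sum_id_iA_i)=\max_id_i$. The choices $d=\pm\one$ and $d=\pm e_i$ prove (i), since $N_i=\bigcap_{j\ne i}\ker A_j$.

For (ii), let $d_l\to-\infty$. By compactness of the set of admissible times, $F_\Sigma(d)$ decreases to the maximum over $t_l=t_{l-1}$. By compactness of the unit sphere, the largest eigenvalue decreases to that of the compression to $\ker A_l$.

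For (iii), take $d=-R(0,y_2,y_3)$. By time reversal and Brownian scaling, $RF_\Sigma(d)$ has the law of
\[
\max_{0\le t\le s\le R^2}\Bigl[X_1(s)+X_2(t)-\frac{sX_1(R^2)+tX_2(R^2)}{R^2}-y_2(s-t)-y_3t\Bigr].
\]
This converges almost surely to $S(y)$, because $X_j(s)/s\to0$. In particular $F_\Sigma(d)\to0$ in probability, so the compression $H_{11}$ of $H$ to $N_1$ satisfies $\lmax(H_{11})=0$ almost surely. If $n=3$, then $H_{11}$ is a scalar. If $H$ is Gaussian, then $H_{11}\eqd-H_{11}$. In both cases $H_{11}=0$.

Let $H'$ be the compression of $H$ to $N_1^\perp$. For $x>0$ and large $R$, the largest eigenvalue in \eqref{eq:cond} is at most $x/R$ if and only if
\[
\lmax\bigl(C^*(D+xR^{-2}-R^{-1}H')^{-1}C\bigr)\le x .
\]
Hence $R$ times this eigenvalue converges almost surely to $\lmax(C^*D^{-1}C)$.
\end{proof}

We can now prove the conditional rigidity theorem.

\begin{thm}\label{thm:cond}
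Let $M\ge2$, and let $\Sigma$ be any $M\times M$ covariance matrix.

{\rm(i)} There is a conditional representation of size $M$, with $H$ of arbitrary law, if and only if $\Sigma$ is isotropic.

{\rm(ii)} Suppose that $\Sigma$ is nondegenerate and has a Gaussian conditional representation of some size. Then each triangle $\sigma_i\sigma_j\sigma_l$, $i<j<l$, has type $(a,1,b)$ for some $a,b\in\NN$. In particular, $Q\Sigma Q$ belongs to a countable set, up to scale.

{\rm(iii)} A nondegenerate circulant $\Sigma$ has a Gaussian conditional representation of some size if and only if it is isotropic.
\end{thm}

\begin{proof}
An isotropic $\Sigma$ has a Gaussian conditional representation of size $M$. For $c>0$ one takes $\diag(d)$ plus $\sqrt c$ times the off-diagonal part of the GUE \cite[Corollary 4.3]{HK}, and for $c=0$ one takes $H=0$. Every $\Sigma$ is isotropic when $M=2$. So, by Lemma~\ref{lem:reduce}, it suffices to prove the necessity in (i) and (ii) for $M=3$.

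(i) If $n=3$, the $A_i$ are the coordinate projections in some orthonormal basis. Lemma~\ref{lem:reduce}(iii) gives $S(y)\eqd|h_{12}|^2/y_2+|h_{13}|^2/y_3$, so both $|h_{1j}|^2$ are integrable. As $y_3\to\infty$, $S(y)$ decreases to $\sup_s(X_1(s)-y_2s)$, which has mean $\ell_{12}^2/(2y_2)$. As $y_2\to\infty$, it decreases to $\sup_t(X_1(t)+X_2(t)-y_3t)$, which has mean $\ell_{13}^2/(2y_3)$. Hence
\begin{equation}\label{eq:mean}
\EE S(y)=\frac{\ell_{12}^2}{2y_2}+\frac{\ell_{13}^2}{2y_3}\qquad\text{for all }y .
\end{equation}

Suppose that $\ell_{12}>0$. We argue as in \cite[Lemma 4.4]{HK}. Let $S_1=\sup_s(X_1(s)-s)$ and $S_2=\sup_t(X_2(t)-Rt)$, attained at times $T_1>0$ and $T_2$. Then
\[
S_2\one_{\{T_2\le T_1\}}\le S(1,1+R)-S_1\le S_2 .
\]
The variable $RS_2$ is exponential with mean $\ell_{23}^2/2$, and $T_2\to0$ in probability as $R\to\infty$. By the Cauchy--Schwarz inequality, $R\,\EE[S(1,1+R)-S_1]\to\ell_{23}^2/2$. By \eqref{eq:mean}, the same limit equals $\ell_{13}^2/2$.

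Thus $\ell_{12}>0$ implies $\ell_{13}=\ell_{23}$, and this common value is positive by the triangle inequality. Reversing the alphabet, $\ell_{23}>0$ implies $\ell_{13}=\ell_{12}>0$. So the three distances are equal if $\ell_{12}$ or $\ell_{23}$ is positive, and otherwise they all vanish.

(ii) We may replace $\Sigma$ by $Q\Sigma Q\in\cS_3$. By Lemma~\ref{lem:reduce}(iii) and Proposition~\ref{prop:stat}, $\theta_1/\theta\in\NN$. Reversing the alphabet gives $\theta_3/\theta\in\NN$.

(iii) In a triangle of type $(a,1,b)$ the middle angle is a smallest one. So (ii) gives $\ell_{il}\le\min(\ell_{ij},\ell_{jl})$ for $i<j<l$, and hence $\ell_{1M}\le\ell_{ij}\le\ell_{i,i+1}$ for $i<j$. For circulant $\Sigma$ we have $\ell_{1M}=\ell_{i,i+1}$, so all the distances are equal.
\end{proof}

\section{Rigidity Without Conditioning}

An unconditional representation is an identity between two laws on the line, with no parameter $d$ left to vary. We use instead the fact that $\lmax$ is a semialgebraic function, which restricts the entire small-deviation expansion. The leading exponent already settles the generic case for all $M$. For three letters, Theorem~\ref{thm:law} gives access to all orders.

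We begin with a two-sided version of the cone estimate in \cite[Section 5]{HK}. For $\Sigma\in\cS_M$, $M\ge3$, take the $\sigma_i$ in $\RR^{M-1}$, and let
\[
\mathcal C=\{w:\langle\sigma_j-\sigma_{j+1},w\rangle>0,\ 1\le j<M\}.
\]
Let $q>0$ be such that $q(q+M-3)$ is the first Dirichlet eigenvalue of the spherical domain $\mathcal C\cap S^{M-2}$.

\begin{lemma}\label{lem:small}
As $\varepsilon\downarrow0$, $\PP(F_\Sigma\le\varepsilon)\asymp\varepsilon^\kappa$, where $\kappa=M-1+2q$. For $M=3$, $\kappa=2+2\nu$.
\end{lemma}

\begin{proof}
Let $\mathcal E_\varepsilon$ be the event that $\max_{[0,1]}X_j\le\varepsilon$ and $X_j(1)\ge-\varepsilon$ for all $j$. We have $\sum_iB_i(1)=0$ and
\[
B_{j+1}(1)+X_j(s)\le F_\Sigma\le B_M(1)+\sum_l\max_{[0,1]}X_l\qquad(0\le s\le1).
\]
Hence $\{F_\Sigma\le\varepsilon/M\}\subset\mathcal E_\varepsilon\subset\{F_\Sigma\le2M\varepsilon\}$. Now $\PP(\mathcal E_\varepsilon)=\varepsilon^{M-1}\int_Pp_{\mathcal C}(1,\varepsilon w_0,\varepsilon w)\,dw$, where $p_{\mathcal C}$ is the Dirichlet heat kernel, $w_0\in\mathcal C$, and $P\subset\mathcal C$ is a fixed parallelepiped. By the expansion in \cite[Lemma 1]{BS}, $\varepsilon^{-2q}p_{\mathcal C}(1,\varepsilon w_0,\varepsilon w)$ converges, uniformly on bounded sets, to a function that is positive in $\mathcal C$. For $M=3$, $\mathcal C$ is a wedge of opening $\theta$, so $q=\nu$.
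\end{proof}

On the matrix side we use a theorem of Comte, Lion and Rolin \cite{CLR}; see also \cite{CM}. It states that the volume of the members of a bounded semialgebraic family is a polynomial in globally subanalytic functions of the parameter and their logarithms. For a single parameter $u>0$ near $0$, the volume is thus a polynomial in $\log u$ whose coefficients are convergent Puiseux series. We call a Gaussian matrix \emph{indefinite} if its linear support $\cV$ contains no nonzero semidefinite matrix. Traceless Gaussian matrices are indefinite. The function $\cL$ is defined for every $M$ as in Section~3.

\begin{lemma}\label{lem:tame}
Let $\Sigma\in\cS_M$, $M\ge3$, have an unconditional representation $H$. Then $\kappa$ is rational, and as $\lambda\to\infty$, $\cL(\lambda)$ has an asymptotic expansion in terms $\lambda^{-s}\log^j\lambda$ with $j$ bounded. If $H$ is indefinite, then $\kappa=\dim\cV$. If, in addition, $\kappa$ is odd, the expansion contains no logarithms.
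\end{lemma}

\begin{proof}
Let $r=\dim\cV$, and write $H=A(\gamma)$, where $A:\RR^r\to\cV$ is a linear bijection and $\gamma$ is standard Gaussian. Then $F_\Sigma\eqd|\gamma|\,\Theta$, where $\Theta=\lmax(A(\gamma/|\gamma|))$ is independent of $|\gamma|$. For small $\Re s>0$,
\begin{gather*}
\EE F_\Sigma^{-s}=2^{-s/2}\,\frac{\Gamma((r-s)/2)}{\Gamma(r/2)}\,\EE\Theta^{-s},\\
\int_0^\infty\lambda^{s-1}\cL(\lambda)\,d\lambda=2^{-s/2}\,\Gamma(s)\,\Gamma(1-s/2)\,\EE F_\Sigma^{-s}.
\end{gather*}
The probability $\PP(\Theta\le u)$ is proportional to the volume of $\{|x|\le1,\ \lmax(A(x))\le u|x|\}$, and these sets form a semialgebraic family. Insert the resulting expansion in $\EE\Theta^{-s}=s\int_0^\infty u^{-s-1}\PP(\Theta\le u)\,du$ and integrate term by term near $0$. We find that $\EE\Theta^{-s}$ is meromorphic on $\CC$, with rational poles of bounded order and polynomial growth in vertical strips.

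By Lemma~\ref{lem:small}, $\kappa$ is the abscissa of convergence of $\EE F_\Sigma^{-s}$. By Landau's theorem it is a pole, so it is rational. The Gamma factors decay exponentially on vertical lines. So Mellin inversion, with the contour moved to the right, gives the expansion of $\cL$; a pole of order $j+1$ produces logarithms up to the power $j$.

If $H$ is indefinite, then $\Theta$ is bounded away from $0$, so $\EE\Theta^{-s}$ is entire and $\kappa=r$. For odd $r$, the poles of $\Gamma(1-s/2)\Gamma((r-s)/2)$ are all simple.
\end{proof}

It follows that representations of any size are exceptional.

\begin{thm}\label{thm:generic}
Let $M\ge3$. For Lebesgue-almost every $\Sigma\in\cS_M$, and for Lebesgue-almost every doubly stochastic $M\times M$ transition matrix, there is no Gaussian matrix $H$, of any size, with $F_\Sigma\eqd\lmax(H)$.
\end{thm}

\begin{proof}
Identify $\Sigma$ linearly with the Gram matrix of the vectors $v_j=\sigma_j-\sigma_{j+1}$. Replacing $v_1$ by $v_1-tv_2$ defines a one-parameter group of unipotent linear maps of these matrices, which preserve Lebesgue measure. For $t>0$ this replacement removes an open part of $\mathcal C$, so it strictly increases $\kappa$. The function $\kappa$ is Borel by Lemma~\ref{lem:small}. Each of its level sets has uncountably many disjoint images of the same measure, and is therefore null. So $\kappa$ is irrational almost everywhere, and Lemma~\ref{lem:tame} applies.

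For a doubly stochastic $\mathsf P$ with positive entries, \eqref{eq:cov} equals $R^T(I-\mathsf P^T\mathsf P)R$ with $R=(I-\mathsf P)^{-1}$, which is positive definite on $\one^\perp$. The map $\mathsf P\mapsto\Sigma$ is a matrix inversion followed by an affine surjection. It is thus a submersion into $\cS_M$, and preimages of null sets are null.
\end{proof}

We now specialize to $\Sigma\in\cS_3$ with $\theta=k\pi/m$ and $\gcd(k,m)=1$, and keep the notation of Theorem~\ref{thm:law} and its proof. Let $\cK$ be the field of convergent Laurent series in $\lambda^{-1/k}$. Each $a_j-\log\lambda$ is holomorphic in $1/\lambda$ near $0$, so $e^{-a_j/k}\in\cK$. The next two propositions find the logarithms that Lemma~\ref{lem:tame} forbids.

\begin{prop}\label{prop:logs}
If $\sin m\theta_1\ne0$, the expansion of $\cL$ at infinity contains arbitrarily high powers of $\log\lambda$.
\end{prop}

\begin{proof}
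We first find a rational solution of \eqref{eq:sym}. On the field $\CC(\lambda,e^{iz})$, the solutions of \eqref{eq:sym} are the common fixed points of the involutions
\[
\iota_1h(z)=h(2\theta-z),\qquad\iota_2h(z)=\frac{\xi_2(z)}{\xi_2(-z)}\Bigl(h(-z)+\frac1{\xi_3(z)}\Bigr)-\frac1{\xi_3(z)} .
\]
For $0\le l<m$, let $u_l^\pm=\xi_2(\pm(z+2l\theta))$, and set
\[
\Pi_\pm=\prod_lu_l^\pm,\qquad\Omega=\sum_{j=0}^{m-1}\frac{u_j^+-u_j^-}{\xi_3(z+2j\theta)}\prod_{l<j}u_l^+\prod_{l>j}u_l^- .
\]
Since $2m\theta=2k\pi$, iteration gives $(\iota_2\iota_1)^mh=(\Pi_+h+\Omega)/\Pi_-$. Moreover,
\[
\Pi_\pm=2(-c_2/2)^m\bigl(\cosh ma_2-\cos m(z\pm\theta_1)\bigr),
\]
so $\Pi_--\Pi_+$ is a nonzero constant multiple of $\sin mz$. Hence $(\iota_2\iota_1)^m$ has the unique fixed point $g_0=\Omega/(\Pi_--\Pi_+)$. Each $\iota_j$ conjugates $(\iota_2\iota_1)^m$ to its inverse, and therefore fixes $g_0$.

By its formula, $g_0\to0$ as $|\Im z|\to\infty$. Its poles are simple and lie in
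\[
\tfrac\pi m\ZZ\ \cup\ \bigl(\pi+\tfrac{2\pi}m\ZZ\pm ia_3\bigr).
\]
If $c_1=c_3$ and $m-k$ were even, then $\theta_1=(m-k)\pi/(2m)$ would give $\sin m\theta_1=0$. So
\begin{equation}\label{eq:nonres}
e^{-ma_1}\ne(-1)^{m-k}e^{-ma_3},
\end{equation}
and in particular $z_1$ is not a pole of $g_0$. Being fixed by $\iota_1$, $g_0$ is a rational function of $\lambda$ and $\cos(z-\theta)$. The substitution $(\lambda,z)\mapsto(-\lambda,z+\pi)$ changes the signs of $\xi_2$ and $\xi_3$, hence that of $g_0$. Thus $g_0(z_1)$ is an odd rational function of $\lambda$, and
\[
\cL_0(\lambda)=\frac{1-\lambda g_0(z_1)}{1-\lambda^2\Sigma_{33}}
\]
is an even rational function. We have $\cL\ne\cL_0$. Indeed, an even rational function that is bounded on $\Re\lambda>0$ is constant, whereas $\cL$ is not.

Next, $(g-g_0)/\chi$ is even, is symmetric about $\theta$, and tends to $0$ at both ends of the strip $0\le\Re z\le\theta$. So it is a rational function of $\cos\nu z$ that vanishes at infinity. Its poles in $z$ are simple, so by symmetry there is none at $0$ or $\theta$. Partial fractions give
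\begin{equation}\label{eq:pf}
g(z_1)-g_0(z_1)=\sum_\zeta\frac{\chi(z_1)}{\chi(\zeta)}\cdot\frac{\nu\sin(\nu\zeta)\Res_\zeta g_0}{\cos\nu z_1-\cos\nu\zeta},
\end{equation}
with one pole $\zeta$ in the closed strip for each value of $\cos\nu\zeta$. The second factor of each term belongs to $\cK$.

For the first factor, Lemma~\ref{lem:G}(ii) with $\delta=\pi-\theta_1$ gives
\[
\log G_\delta(z)=-\frac{i\delta z}{2\theta}+\alpha(e^{iz/k})+z\,\beta(e^{imz}),
\]
where $\alpha,\beta$ are holomorphic near $0$, $\beta(0)=0$, and $\beta'(0)=\beta_m\ne0$. Apply this, using evenness, to those factors of $\chi(z_1)$ and $\chi(\zeta)$ whose argument tends to infinity with $\lambda$. The remaining factors are holomorphic and nonzero at $\lambda=\infty$. We obtain that $\chi(z_1)/\chi(\zeta)$ is an element of $\cK$ times $\exp(E_\zeta\log\lambda)$, where
\[
E_\zeta=2i\bigl[\beta(e^{-m(a_1+a_2)})-\beta(w_\zeta)\bigr],\qquad
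w_\zeta=\begin{cases}\pm e^{-ma_2},&\zeta\text{ real},\\(-1)^{m-k}e^{-m(a_2+a_3)},&\text{otherwise}.\end{cases}
\]
Each $E_\zeta$ is a power series in $1/\lambda$ without constant term. It is nonzero, by \eqref{eq:nonres} and because $\beta$ is injective near $0$.

Group the terms of \eqref{eq:pf} with equal $E_\zeta$ and use \eqref{eq:Lg}. This gives
\[
\cL=\cL_0+\sum_lU_l\exp(E_l\log\lambda),
\]
a finite sum in which the $E_l$ are distinct and nonzero, and the $U_l\in\cK$ are not all zero. For $j\ge1$, the coefficient of $\log^j\lambda/j!$ in the expansion of $\cL$ is $\sum_lU_lE_l^j$. By a Vandermonde determinant over $\cK$, it cannot vanish for all large $j$.
\end{proof}

\begin{prop}\label{prop:half}
If the triangle has a type with $k=2$, the expansion of $\cL$ at infinity contains a logarithm.
\end{prop}

\begin{proof}
Here $m$ is odd and $\theta_1+\theta_3=(m-2)\pi/m$. After reversing the alphabet if necessary, we may assume that $\theta_3=b\theta$ with $b\in\NN$. Then $\pi-\theta_1=(b+1)\theta$, so by Lemma~\ref{lem:G}(iii), $\chi(w)$ is a constant multiple of
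\[
\prod_{j=1}^{b+1}\bigl(\cos(w+(b+1-2j)\theta)+\cosh a_2\bigr).
\]
The integrand $J(w)$ in \eqref{eq:law} is therefore rational in $e^{iw/2}$, with coefficients in $\cK$. It decays as $|\Im w|\to\infty$, and its poles have imaginary parts $\pm a_j$ and fixed real parts.

Apply the residue theorem to $wJ(w)$ on $0<\Re w<4\pi$. It gives $\int_{i\RR}J\,dw=U_0+U_1\log\lambda$, with $U_0,U_1\in\cK$. Here $U_1$ is a nonzero constant times the sum of the residues of $J$ in the upper half-strip minus the sum in the lower one. Equivalently, $U_1$ is a nonzero constant times $\int_0^{4\pi}J(x)\,dx$. It suffices to show that this integral is nonzero for large $\lambda$.

We use the Fourier series
\[
\frac{\sin\nu x}{\cos\nu x+\cosh\nu a_1}=2\sum_{l\ge1}(-1)^{l-1}e^{-l\nu a_1}\sin l\nu x,\qquad\nu=\frac m2 .
\]
Odd $l$ do not contribute, since $1/(\xi_3\chi)$ is $2\pi$-periodic. Let $\epsilon=3/(2\lambda)$, so that $e^{-a_j}\sim c_j\epsilon$, and let $x_j=c_2e^{i(b+1-2j)\theta}$ for $0\le j\le b+1$. Note that $\cos u+\cosh a=\frac12e^a|1+e^{-a+iu}|^2$ for real $u$. So, after dividing by a real factor independent of $x$, the $n$th Fourier coefficient of $1/(\xi_3\chi)$ is
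\[
(-\epsilon)^n\,h_n(c_3,x_1,\dots,x_{b+1})+O(\epsilon^{n+1}),\qquad n\ge0,
\]
where $h_n$ is the complete homogeneous symmetric polynomial. With this normalization, the terms $l\ge4$ contribute $o(\epsilon^{2m})$. The term $l=2$ contributes a nonzero constant times $\epsilon^{2m}\,\Im h_m(c_3,x_1,\dots,x_{b+1})$, up to $o(\epsilon^{2m})$.

Since $\bar x_j=x_{b+1-j}$,
\[
2i\,\Im h_m(c_3,x_1,\dots,x_{b+1})=(x_{b+1}-x_0)\,h_{m-1}(c_3,x_0,\dots,x_{b+1}).
\]
The $x_j$ are distinct roots of $X^m-c_2^m$, so $P(X)=(X^m-c_2^m)/\prod_j(X-x_j)$ is a polynomial. Integrating over a large circle,
\[
h_{m-1}(c_3,x_0,\dots,x_{b+1})=\frac1{2\pi i}\oint\frac{X^{b+1}(X^m-c_2^m)}{(X-c_3)\prod_j(X-x_j)}\,dX=c_3^{b+1}P(c_3).
\]
This is nonzero if $c_3\ne c_2$. If $c_3=c_2$, then $\theta_3=\theta$, so $b=1$ and $x_1=c_2$, and again $P(c_3)\ne0$.
\end{proof}

One more lemma handles the $3\times3$ matrices that are not indefinite.

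\begin{lemma}\label{lem:3by3}
Let $H$ be a $3\times3$ Gaussian matrix that is not indefinite. If $\PP(\lmax(H)\le\varepsilon)\asymp\varepsilon^\kappa$ with $\kappa>4$, then $\kappa\in\{9/2,5\}$.
\end{lemma}

\begin{proof}
Since $\lmax(H)>0$ almost surely, $\cV$ contains no definite matrix. Let $P\in\cV$ be nonzero and positive semidefinite. Write the elements of $\cV$ as $\left(\begin{smallmatrix}A&c\\c^*&D\end{smallmatrix}\right)$ with respect to $\ker P\oplus(\ker P)^\perp$. No block $A$ is definite, since otherwise adding a multiple of $P$ would give a definite matrix.

Decompose $\cV=\cV_0\oplus\cV_1\oplus\cV_2$, where $\cV_0=\{A=0,\,c=0\}$ and $\cV_0\oplus\cV_1=\{A=0\}$. Write $H=H_0+H_1+H_2$ accordingly, and let $r_j=\dim\cV_j$. Then $r_1\le4$, and $r_2$ is the dimension of the space $\mathcal A$ of blocks $A$. For $H$ near $-P$, a Schur complement gives
\begin{equation}\label{eq:schur}
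\lmax(H)\le\max(\lmax(A),0)+O(|c|^2).
\end{equation}
Taking $H_0$ near $-P$, $|H_1|\le\sqrt\varepsilon$ and $|H_2|\le\varepsilon$ shows that $\kappa\le r_2+r_1/2$. As $\kappa>4$, we must have $\dim\ker P=2$, $r_2=3$ and $r_1\in\{3,4\}$. Then $\cV_0=\RR P$, and we may choose $\cV_1,\cV_2$ inside $\{D=0\}$.

Suppose that the hyperplane $\mathcal A$ contains a nonzero semidefinite matrix. It is then tangent to the semidefinite cone, so $\mathcal A=\{A_{11}=0\}$ in some orthonormal basis. Take $H_0$ near $-P$, $|H_1|\le\sqrt\varepsilon$, $A_{22}\in[-2\sqrt\varepsilon,-\sqrt\varepsilon]$ and $|A_{12}|\le\varepsilon^{3/4}$. By \eqref{eq:schur}, $\lmax(H)=O(\varepsilon)$ on this event, whose probability is at least a constant times $\varepsilon^{2+1/2+3/2}$. This contradicts $\kappa>4$.

So $\mathcal A$ contains no such matrix. Then $\lmax(H)\le\varepsilon$ forces $|H_2|=O(\varepsilon)$, and the $2\times2$ principal minors of $\varepsilon-H$ give $|H_1|^2=O(\varepsilon(1+|D|))$. Integrating the Gaussian density yields $\kappa\ge3+r_1/2$, and therefore $\kappa=3+r_1/2$.
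\end{proof}

We now combine these results into the unconditional rigidity theorem.

\begin{thm}\label{thm:three}
Let $\Sigma\in\cS_3$.

{\rm(i)} If $F_\Sigma\eqd\lmax(H)$ for a Gaussian matrix $H$ of any size, then the triangle $\sigma_1\sigma_2\sigma_3$ has a type $(a,k,b)$.

{\rm(ii)} If, moreover, $H$ is indefinite, and in particular if $\Tr H=0$, then $k=1$.

{\rm(iii)} There is a $3\times3$ Gaussian matrix $H$ with $F_\Sigma\eqd\lmax(H)$ if and only if $\Sigma=cQ$ for some $c>0$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:small} and~\ref{lem:tame}, $\nu$ is rational. Write $\theta=k\pi/m$ in lowest terms. Lemma~\ref{lem:tame} and Proposition~\ref{prop:logs} give $\sin m\theta_1=0$, which proves (i). In particular $m\ge k+2$.

If $H$ is indefinite, then $\kappa=2+2m/k$ is an integer, so $k\in\{1,2\}$. If $k=2$, then $\kappa=2+m$ is odd, and Proposition~\ref{prop:half} contradicts Lemma~\ref{lem:tame}. This proves (ii).

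Let $H$ be $3\times3$. If it were not indefinite, Lemma~\ref{lem:3by3} would give $m/k\in\{5/4,3/2\}$, contrary to $m\ge k+2$. So $k=1$ and $2+2m=\dim\cV\le9$. Hence $m=3$ and the triangle is equilateral. The converse is the traceless GUE identity, which is also the case $m=3$ of Theorem~\ref{thm:dihedral}.
\end{proof}

Together with Theorems~\ref{thm:dihedral} and~\ref{thm:cond}, this determines the admissible correlations.

\begin{cor}
Let $-1<\rho<1$. The following are equivalent.

{\rm(i)} Some $\Sigma\in\cS_3$ with correlation $\rho$ has a traceless unconditional representation.

{\rm(ii)} Some $\Sigma\in\cS_3$ with correlation $\rho$ has a Gaussian conditional representation.

{\rm(iii)} $\rho=-\cos(\pi/m)$ for an integer $m\ge3$.
\end{cor}

\begin{rem}
(i) The degenerate three-letter covariances with $\Sigma\one=0$ are elementary, since the $\sigma_i$ are then collinear. If $\sigma_2$ lies in the segment $[\sigma_1,\sigma_3]$, then $F_\Sigma=B_3(1)+\max(B_1-B_3)\ge0$ is a two-letter functional. It has a $2\times2$ representation, to which a zero row and column may be appended. Otherwise $X_2$ is a negative multiple of $X_1\ne0$, and $F_\Sigma\le\varepsilon$ confines $X_1$ to an interval of length $O(\varepsilon)$. The probability of this decays faster than any power, so there is no representation of any size. The $3\times3$ question is thus settled for all three-letter chains with uniform stationary distribution.

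(ii) The hypothesis $\Sigma\one=0$ cannot be dropped from Theorem~\ref{thm:three}(iii). Let $M\ge3$ and $\Sigma=\diag(1,\dots,1,0)+\one\one^T$, which is positive definite and not isotropic. Then $F_\Sigma$ has the law of the maximum over $[0,1]$ of the top particle of an $(M-1)$-particle Dyson Brownian motion, plus an independent standard normal variable $\gamma$. By \cite[Theorem 1]{BFPSW}, this maximum has the law of the top particle at time $1$ of a Dyson Brownian motion of type $C$ or $D$. That is the law of $\lmax(iA)$, where $A$ is a real antisymmetric $M\times M$ matrix with iid standard normal entries above the diagonal. So $F_\Sigma\eqd\lmax(iA+\gamma I)$.
\end{rem}

\begin{rem}\label{rem:final}
We close with what is not proved here. The main remaining question is whether, for $M\ge4$ and $\Sigma\in\cS_M$, an unconditional representation of size $M$ forces isotropy. Theorem~\ref{thm:generic} only shows that any exceptions form a null set. For three letters and larger matrices, we do not know whether the types $(a,1,b)$ with $a,b\ge2$ are representable; the first such type is $(2,1,2)$. Nor do we exclude unconditional representations of the types with $k\ge2$ by matrices that are not indefinite. Finally, the vectors $\sigma_j-\sigma_{j+1}$ in Theorems~\ref{thm:dihedral} and~\ref{thm:four} point along simple roots of types $I_2(m)$ and $C_3$, while isotropy corresponds to type $A$. It would be interesting to know which other finite reflection groups give rise to Gaussian conditional representations.
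\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} R. Ba\~nuelos and R. G. Smits, Brownian motion in cones, \emph{Probab. Theory Related Fields} \textbf{108} (1997), 299--319.

\bibitem{Bar} Yu. Baryshnikov, GUEs and queues, \emph{Probab. Theory Related Fields} \textbf{119} (2001), 256--274.

\bibitem{BGH} F. Benaych-Georges and C. Houdr\'e, GUE minors, maximal Brownian functionals and longest increasing subsequences, arXiv:1312.3301.

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, Littelmann paths and Brownian paths, \emph{Duke Math. J.} \textbf{130} (2005), 127--167.

\bibitem{BFPSW} A. Borodin, P. L. Ferrari, M. Pr\"ahofer, T. Sasamoto and J. Warren, Maximum of Dyson Brownian motion and non-colliding systems with a boundary, \emph{Electron. Commun. Probab.} \textbf{14} (2009), 486--494.

\bibitem{BEFHR} M. Bousquet-M\'elou, A. Elvey Price, S. Franceschi, C. Hardouin and K. Raschel, On the stationary distribution of reflected Brownian motion in a wedge: differential properties, arXiv:2101.01562.

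\bibitem{CM} R. Cluckers and D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, \emph{Duke Math. J.} \textbf{156} (2011), 311--348.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} \textbf{44} (2000), 884--888.

\bibitem{DM} A. B. Dieker and J. Moriarty, Reflected Brownian motion in a wedge: sum-of-exponential stationary densities, \emph{Electron. Commun. Probab.} \textbf{14} (2009), 1--16.

\bibitem{FR} S. Franceschi and K. Raschel, Integral expression for the stationary distribution of reflected Brownian motion in a wedge, \emph{Bernoulli} \textbf{25} (2019), 3673--3713.

\bibitem{GTW} J. Gravner, C. A. Tracy and H. Widom, Limit theorems for height fluctuations in a class of discrete space and time growth models, \emph{J. Stat. Phys.} \textbf{102} (2001), 1085--1132.

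\bibitem{HK} C. Houdr\'e and D. Kidonakis, Markovian random words, a Gaussian random matrix model and beyond, arXiv:2610.12950.

\bibitem{HL} C. Houdr\'e and T. J. Litherland, On the limiting shape of Young diagrams associated with Markov random words, arXiv:1110.4570.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} \textbf{9} (1959), 1141--1164.

\bibitem{Kup} G. Kuperberg, Random words, quantum statistics, central limits, random matrices, \emph{Methods Appl. Anal.} \textbf{9} (2002), 99--118.

\bibitem{Mal} G. D. Malyuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, \emph{Soviet Phys. Dokl.} \textbf{3} (1958), 752--755.

\bibitem{Pit} J. W. Pitman, One-dimensional Brownian motion and the three-dimensional Bessel process, \emph{Adv. in Appl. Probab.} \textbf{7} (1975), 511--526.

\bibitem{RP} L. C. G. Rogers and J. W. Pitman, Markov functions, \emph{Ann. Probab.} \textbf{9} (1981), 573--582.

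\bibitem{Wid} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
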